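\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand{\pal}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\res}{res}

\title{Infinite-Dimensional Frobenius Manifolds in Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct semisimple infinite-dimensional Frobenius manifolds on spaces of Riemann surfaces of arbitrary genus carrying a meromorphic function with a prescribed smooth jump across a system of contours. Both the flat and the canonical coordinates are shown to be Fr\'echet charts. The associated principal hierarchies contain the universal Whitham hierarchy of the same genus.
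\end{abstract}

\section{Introduction}

\subsection{Frobenius manifolds and $2+1$ hierarchies}

A Hurwitz space of compact Riemann surfaces with a meromorphic function $\lm$ becomes a Frobenius manifold once a primary differential is chosen \cite[Lecture 5]{D}. This theorem of Dubrovin holds in every genus and for all orders of the poles. The associated integrable systems are finite-component reductions of Krichever's universal Whitham hierarchy \cite{K}. The unreduced hierarchy contains $2+1$ systems and calls for Frobenius manifolds of infinite dimension.

The first such manifold was found by Carlet, Dubrovin and Mertens \cite{CDM} for the dispersionless 2D Toda lattice. Its points are pairs of symbols
\begin{equation}\label{toda}
L(z)=z+O(1)\quad (|z|\ge1),\qquad \bar L(z)=e^u z^{-1}+v+O(z)\quad(|z|\le1),
\end{equation}
such that $w=L+\bar L$ maps the unit circle onto a simple analytic curve around the origin. Its principal hierarchy was computed in \cite{CM}, and its canonical coordinates were revisited in \cite{CH}. The construction was carried over to the two-component BKP hierarchy \cite{WX}, to poles of higher order \cite{WZ} and to a movable pole \cite{MWZ1}. Ma, Wu and Zuo \cite{MWZ2} then treated several discs with one pole in each, and so reached the Whitham hierarchy of genus zero. Other approaches are due to Raimondo \cite{R} and Szablikowski \cite{Sz}. All these manifolds are built on the Riemann sphere. The case of higher genus is proposed as a direction for future work in the recent paper \cite{Ma}.

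Here we prove an infinite-dimensional counterpart of Dubrovin's theorem. It extends the main theorem of \cite{CDM}, and goes beyond \cite{MWZ2}, in four respects.
\begin{itemize}
\item The genus, the system of disjoint contours and the poles are arbitrary. The contours need not separate the surface, and there may be no poles at all.
\item The function $w$ is any $C^\infty$ immersion. We assume nothing about analyticity, self-intersections or winding numbers.
\item The primary differential is any nonzero element of an infinite-dimensional space. For each choice we find the exact domain of the structure and show that it is dense.
\item The flat and the canonical coordinates are local biholomorphisms onto open subsets of Fr\'echet spaces.
\end{itemize}

\subsection{Superpotentials with a prescribed jump}

We regard the pair $(\bar L,-L)$ as one function with jump $w$. We then keep the jump fixed and let the contour move.

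Let $\Gamma$ be a disjoint union of $m\ge1$ copies of $\mathbb R/2\pi\mathbb Z$, with coordinate $s$. Fix a smooth function $w:\Gamma\to\C$ such that $dw$ vanishes nowhere. Fix also integers $g,n\ge0$ and $n_1,\dots,n_n\ge1$. We write $F_+$, $F_-$ for the boundary values of $F$ on the left and on the right of an oriented curve, and $[F]=F_+-F_-$. Let $M$ be the set of isomorphism classes of the following objects:
\begin{enumerate}
\item[(a)] a compact connected Riemann surface $S$ of genus $g$, a smooth embedding $\iota:\Gamma\to S$ with image $\gamma$, and distinct points $\infty_1,\dots,\infty_n\in S\setminus\gamma$;
\item[(b)] a meromorphic function $\lm$ on $S\setminus\gamma$, nonconstant on each component and smooth up to $\gamma$ from both sides, with poles exactly at the $\infty_i$, of orders $n_i$, and with $[\lm]=w$;
\item[(c)] a branch $k_i=\lm^{1/n_i}$ at each pole, and an isotopy class of $g$ disjoint oriented simple closed curves $\alpha_j\subset S\setminus(\gamma\cup\{\infty_i\})$ such that $S^\circ=S\setminus\bigcup\alpha_j$ is connected.
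\end{enumerate}
Boundary values on $\gamma$ are always pulled back to $\Gamma$, and we put
\[
h=\lm_-\in C^\infty(\Gamma).
\]
Curves as in (c) exist, by induction on $g$: either some component of $\gamma$ is nonseparating and can be pushed off itself, or some component of $S\setminus\gamma$ has positive genus. We choose the $\alpha_j$ away from the zeros of $d\lm$.

Let $W$ be the space of tuples $a=(f,r_{i,l},c_j,A_j)$. Here $f$ is a smooth complex $1$-form on $\Gamma$, and the other entries are complex numbers indexed by $1\le i\le n$, $0\le l\le n_i$, $1\le j\le g$. A $1$-form $\Omega$ on $S^\circ\setminus\gamma$ \emph{has data} $a$ if
\begin{equation}\label{data}
\begin{gathered}
{}[\Omega]=f\ \text{ on }\gamma,\qquad [\Omega]=c_j\,d\lm\ \text{ on }\alpha_j,\qquad \frac1{2\pi\ii}\oint_{\alpha_j}\Omega=A_j,\\
\Omega=\Big(\sum_{l=0}^{n_i}r_{i,l}\,k_i^{l-1}+O(k_i^{-2})\Big)dk_i\ \text{ at }\infty_i .
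\end{gathered}
\end{equation}
Denote by $\delta$ the data of $d\lm$: it has $f=dw$, $r_{i,n_i}=n_i$ and no other nonzero entries. Define a bilinear form and an operator on $W$ by
\begin{align}
\eta(a,\tilde a)&=\frac1{2\pi\ii}\int_\Gamma\frac{f\tilde f}{dw}+\sum_{i,l}\frac{r_{i,l}\,\tilde r_{i,n_i-l}}{n_i}+\sum_j(c_j\tilde A_j+A_j\tilde c_j),\label{eta}\\
Da&=\Big(d\big(wf/dw\big),\ \frac l{n_i}\,r_{i,l},\ c_j,\ 0\Big).\label{D}
\end{align}
Then $\eta(\delta,\delta)=0$ and $D\delta=\delta$, and integration by parts gives
\begin{equation}\label{Deta}
\eta(Da,\tilde a)+\eta(a,D\tilde a)=\eta(a,\tilde a).
\end{equation}
Hence $\eta$ and $D$ descend to the Fr\'echet space
\[
V=\delta^\perp/\C\delta ,
\]
on which $\eta$ has trivial kernel.

The condition $a\in\delta^\perp$ is the residue theorem for \eqref{data}. For such $a$, every point of $M$ carries a unique differential $\Omega_a=dp_a$ with data $a$ that is holomorphic off the curves and poles and smooth up to the curves.

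\subsection{Main results. A Frobenius manifold in every genus}

We compare nearby surfaces by \emph{adapted} identifications. These are diffeomorphisms that preserve $\iota$, the functions $k_i$ near the poles, and $\lm$ near the $\alpha_j$. Fix $y_0\in M$ and let $\Delta$ denote the increment from $y_0$ to a nearby point $y$. The closed form $\Delta\Omega_a$ has no jumps, poles or $\alpha$-periods. As $S^\circ$ is planar, it is the differential of a continuous function $\Delta p_a$ on $S^\circ$, unique up to a constant. The derivative $\pal p_a$ along a tangent vector $\pal$ is understood in the same way. Put
\begin{align}
G(y)\,a&=\text{data of }\ \Delta\lm\;dp_a-\Delta p_a\;d\lm \pmod{\C\delta},\label{G}\\
C_\pal\, a&=\text{data of }\ \pal\lm\;dp_a-\pal p_a\;d\lm \pmod{\C\delta}.\label{C}
\end{align}

\begin{prop}\label{prop1}
The set $M$ is a complex Fr\'echet manifold. The formulae \eqref{G}, \eqref{C} define operators on $V$ that depend holomorphically on the point, and $C_\pal=\pal G$. At each point the operators $C_\pal$ commute with one another and are symmetric with respect to $\eta$.
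\end{prop}

A map of Fr\'echet spaces is called holomorphic if it is continuous and holomorphic on complex lines. By a Frobenius manifold we mean a complex Fr\'echet manifold with a commutative associative product on its tangent spaces, a unit $e$, and an invariant symmetric bilinear form $\langle\,,\rangle$ with trivial kernel. We require an atlas of \emph{flat charts}, in which $\langle\,,\rangle$ and $e$ are constant and $\langle\pal_1\cdot\pal_2,\pal_3\rangle$ is the third derivative of a holomorphic potential $F$. An Euler vector field of charge $d$ is affine in the flat charts and satisfies $\mathcal L_E(\cdot)=(\cdot)$ and $\mathcal L_E\langle\,,\rangle=(2-d)\langle\,,\rangle$.

For $\phi\in V$ write $dp=\Omega_\phi$; this is the \emph{primary differential}. Let $M_\phi\subset M$ be defined by the conditions
\begin{equation}\label{Mphi}
dp\text{ and }d\lm\text{ have no common zero off }\gamma,\qquad dp_+\,d\lm_--dp_-\,d\lm_+\ne0\ \text{ everywhere on }\gamma .
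\end{equation}
They are not affected by adding a multiple of $d\lm$ to $dp$. If $dp$ has no jump on $\gamma$, the second condition only says that $dp\neq0$ there.

\begin{theorem}\label{main}
Let $\phi$ be any nonzero element of $V$.
\begin{enumerate}
\item[(i)] The set $M_\phi$ is open and dense in $M$. It consists exactly of the points $y$ at which $\pal\mapsto C_\pal\phi$ is a bijection $T_yM\to V$. For $y_0\in M_\phi$ the map $t=G\phi$ takes a neighbourhood of $y_0$ biholomorphically onto an open subset of $V$.
\item[(ii)] The formulae
\begin{equation}\label{frob}
\langle\pal_1,\pal_2\rangle=\eta(C_{\pal_1}\phi,C_{\pal_2}\phi),\qquad C_{\pal_1\cdot\pal_2}=C_{\pal_1}C_{\pal_2}
\end{equation}
make $M_\phi$ a Frobenius manifold with flat charts $t$. The unit generates the shift $\lm\mapsto\lm+\epsilon$. With $G$ regarded as a function of $t$, the potential is
\begin{equation}\label{pot}
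F(t)=\int_0^1(1-\tau)\,\eta\big(G(\tau t)\,t,\,t\big)\,d\tau .
\end{equation}
\item[(iii)] If $D\phi=q\phi$, then $M_\phi$ has an Euler vector field of charge $1-2q$. In each flat chart it has the form $E=(1+q-D)\,t+\mathrm{const}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The eigenvectors of $D$ with $f=0$ include the five types of primary differentials of \cite{D}. There are also new ones, which jump across the contour. Take $f=d(w^q)$ on one circle and all other data zero. This is allowed for $q=2,3,\dots$ whatever $w$ is. It is allowed for every complex $q\ne0,1$ if $w$ has a continuous logarithm on that circle. Thus every complex charge occurs.
\end{remark}

We turn to semisimplicity. Let $M_{ss}\subset M$ be the set where $d\lm_+$ and $d\lm_-$ vanish nowhere on $\gamma$ and all zeros of $d\lm$ are simple. Denote these zeros by $z_1,\dots,z_N$ and put $u_\nu=\lm(z_\nu)$. The number $N$ is locally constant on $M_{ss}$.

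\begin{prop}\label{prop2}
The set $M_{ss}$ is open and dense in $M$, and $(h,u_1,\dots,u_N)$ is a local biholomorphism from it to $C^\infty(\Gamma)\oplus\C^N$. In this chart, on $M_{ss}\cap M_\phi$, tangent vectors are multiplied pointwise and
\begin{gather}
e=(1,1,\dots,1),\qquad E=\Big(h-w\frac{dh}{dw},\,u_1,\dots,u_N\Big),\label{Ecan}\\
\langle\pal_1,\pal_2\rangle=\frac1{2\pi\ii}\int_\Gamma\pal_1h\,\pal_2h\,\Big[\frac{dp}{d\lm}\Big]^2\frac{d\lm_+\,d\lm_-}{dw}+\sum_\nu\pal_1u_\nu\,\pal_2u_\nu\res_{z_\nu}\frac{dp^2}{d\lm}.\label{diag}
\end{gather}
\end{prop}

\begin{remark}
The canonical coordinates $u_\sigma$ of \cite{CDM} are the values of $h-w\,dh/dw$, labelled by $\sigma=-dh/dw$. Carlet and Hern\'andez Iglesias \cite{CH} pointed out that this is a Legendre transform. They also showed that the critical values must be added, and proved that the resulting differentials form a complete system on the Toda manifold. Proposition \ref{prop2} shows that $h$ itself is a canonical coordinate. So no condition on the curve traced by $\sigma$ is needed.
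\end{remark}

Propositions \ref{prop1}, \ref{prop2} and Theorem \ref{main} are proved in Section \ref{sec2}. The manifold of \cite{CDM} is recovered there in Example \ref{ex1}.

\subsection{The Frobenius manifold and the universal Whitham hierarchy}

The principal hierarchy \cite{D} consists of the following equations for maps $x\mapsto y(x)\in M_\phi$:
\begin{equation}\label{PH}
\pal_Tt=C_{\pal_x}\Theta .
\end{equation}
Here $\Theta$ is any member of a chain of $V$-valued functions with $\Theta^{(0)}$ constant and $\pal\Theta^{(k)}=C_\pal\Theta^{(k-1)}$.

For any $l\ge1$ let $\Omega_{i,l}$ be the abelian differential on $S$ with zero $\alpha$-periods whose only pole is $\infty_i$, with principal part $k_i^{l-1}dk_i$. Let the labels $I,J$ run over all pairs $(i,l)$ and all $a\in V$. The latter include the differentials of the first and third kind. Put $\Theta_a=a$.

\begin{theorem}\label{main2}
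There are holomorphic maps $\Theta_{i,l}:M\to V$, constant for $l\le n_i$, such that
\begin{equation}\label{rec}
\pal\Theta_{i,l}=\Big(\frac l{n_i}-1\Big)C_\pal\Theta_{i,l-n_i},\qquad l>n_i .
\end{equation}
The flows $\pal_{T_I}t=C_{\pal_x}\Theta_I$ therefore belong to the principal hierarchy of $M_\phi$. They commute, $\pal_{T_\phi}=\pal_x$, and they satisfy the Whitham equations of genus $g$,
\begin{equation}\label{whit}
\pal_{T_I}\Omega_J=\pal_{T_J}\Omega_I\qquad(\text{derivatives at constant }\lm).
\end{equation}
\end{theorem}

The proof is in Section \ref{sec3}. For the corresponding results on the sphere see \cite{CDM,CM,MWZ2}.

\begin{remark}
Several ingredients are borrowed. Flat coordinates are read off from $p\,d\lm$ as in \cite{D,K}. The passage from commuting operators $C_\pal$ and a cyclic vector $\phi$ to a Frobenius manifold is K.~Saito's method of primitive sections, see \cite{Sa}. A superpotential given by a Cauchy integral with smooth density appears in \cite{R}, and Cauchy kernels of higher genus are applied to finite-dimensional Hurwitz spaces in \cite{Ma}. Lemma \ref{ift} adapts a regularity argument of Ebin and Marsden \cite{EM}.
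\end{remark}

\section{Construction of the Frobenius structures}\label{sec2}

We first recall the solution of the additive jump problem \cite{Ro}. If $\Omega$ is meromorphic off $\gamma\cup\bigcup\alpha_j$ and smooth up to these curves, then by Stokes' theorem
\begin{equation}\label{stokes}
\frac1{2\pi\ii}\int_{\gamma\cup\bigcup\alpha_j}[\Omega]=\sum\res\Omega .
\end{equation}
Conversely, smooth jumps and finitely many principal parts subject to \eqref{stokes} determine a unique $\Omega$ with prescribed periods $\oint_{\alpha_j}\Omega_-$. It is the Cauchy integral of the jumps, with the normalized differential of the third kind as kernel, plus an abelian differential. This gives the $\Omega_a$.

Since $S^\circ$ is planar, integration gives the following version for functions.
\begin{itemize}
\item[(J)] Let $\chi\in C^\infty(\Gamma)$ and finitely many principal parts be given. There is a meromorphic function $Y$ on $S^\circ\setminus\gamma$, unique up to one additive constant, with these principal parts, with $[Y]=\chi$ on $\gamma$, and with constant jumps on the $\alpha_j$.
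\end{itemize}
If $Y$ has no poles, then
\begin{equation}\label{berg}
dY(z)=\frac1{2\pi\ii}\int_{\zeta\in\gamma}B(z,\zeta)\,\chi(\zeta),
\end{equation}
where $B$ is the normalized bidifferential with a double pole on the diagonal \cite{Fay}. A nonzero meromorphic differential cannot vanish on an arc. Hence:
\begin{itemize}
\item[(A)] Linearly independent meromorphic differentials $\omega$ on $S$, regular on an arc of $\gamma$, define linearly independent functionals $\chi\mapsto\int\chi\,\omega$ on the functions supported in that arc.
\end{itemize}

Next we need an inverse function theorem. Consider Banach spaces $\cX=C^{1,1/2}(\Gamma)\oplus\C^K$ and their Fr\'echet subspaces $\cX^\infty=C^\infty(\Gamma)\oplus\C^K$. Let $R_\theta$ be the isometry that shifts $s$ by $\theta$ and fixes $\C^K$. Call a holomorphic map $\Phi$ between two such Banach spaces, defined near $y_0\in\cX^\infty$, \emph{admissible} if
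\[
\Phi_\theta(y)=R_\theta\Phi(R_{-\theta}y)
\]
is a $C^\infty$ function of $(\theta,y)$ near $(0,y_0)$.

Let $\Pi_+$ be the projection onto the nonnegative Fourier modes on each circle, and $\Pi_-=1-\Pi_+$. The sign $\equiv$ means equality modulo operators with smooth kernel. Recall that $\Pi_\pm$ commute with multiplication by smooth functions modulo such operators.

\begin{lemma}\label{ift}
An admissible map $\Phi$ restricts to a holomorphic map of the spaces $\cX^\infty$. Suppose that the block of $d\Phi(y_0)$ between the function spaces is $\equiv b_+\Pi_++b_-\Pi_-$, with $b_\pm$ smooth and nowhere zero. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $d\Phi(y_0)$ is bijective on smooth vectors;
\item[(b)] $d\Phi(y_0)$ is injective on smooth vectors, $b_+=b_-$, and the source and the target have the same $K$.
\end{enumerate}
Then the restriction is biholomorphic near $y_0$.
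\end{lemma}

\begin{proof}
A vector $y$ lies in $\cX^\infty$ exactly when $\theta\mapsto R_\theta y$ is a smooth curve in $\cX$. For such $y$ the curve $R_\theta\Phi(y)=\Phi_\theta(R_\theta y)$ is smooth. By the chain rule, $\pal_s^k\Phi(y)$ is a holomorphic function of $y,\pal_sy,\dots,\pal_s^ky\in\cX$. This proves the first claim.

The operator $b_+^{-1}\Pi_++b_-^{-1}\Pi_-$ is a two-sided inverse of $d\Phi(y_0)$ up to operators with values in smooth vectors. So $d\Phi(y_0)$ is Fredholm on $\cX$, its kernel consists of smooth vectors, and its range together with the smooth vectors spans the target. In case (a) it is therefore invertible. In case (b) it is a compact perturbation of an isomorphism and is injective, so it is again invertible.

By the Banach inverse function theorem with a parameter, $(\Phi_\theta)^{-1}$ exists near $\Phi(y_0)$ and is jointly smooth in $\theta$ and its argument. By local uniqueness it equals $R_\theta\Phi^{-1}R_{-\theta}$. Thus $\Phi^{-1}$ is admissible, and the first claim applies to it.
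\end{proof}

We now introduce parameters near a point $y_0\in M$. Choose three points $Q_1,Q_2,Q_3\in S^\circ\setminus\gamma$ at which $\lm$ is finite and $d\lm\ne0$. Choose disjoint annular neighbourhoods of the components of $\gamma$, with coordinates $z$ in which these components wind once positively around $z=0$. A prime will denote $d/dz$. Embeddings close to $\iota$ are now functions on $\Gamma$.

Let $S_b$, with $b$ near $0$ in $\C^{3g+n}$, be the universal deformation of $(S,\infty_i,Q_r)$. We realize it by Schiffer variations \cite{Ga}, that is, by regluing $3g+n$ small discs. For generic centres the Kodaira--Spencer map is bijective, because it is dual to the evaluation of quadratic differentials at the centres. We take the discs away from the annuli, the $\alpha_j$, the marked points and the zeros of $d\lm$. Their complement is common to all $S_b$.

Finally let $\varpi$ denote the principal parts of $\lm$ in fixed local coordinates. For
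\[
y=(\iota,b,\varpi)\in\cE:=C^\infty(\Gamma)\oplus\C^{3g+n+\sum n_i}
\]
near $y_0$, statement (J) gives a function $\lm_y$ on $S_b$ with jump $w$, principal parts $\varpi$ and $\Delta\lm(Q_1)=0$. Let $\beta(y)\in\C^{g+2}$ consist of the jumps of $\lm_y$ on the $\alpha_j$ and of $\Delta\lm(Q_2)$, $\Delta\lm(Q_3)$. The zeros of $\beta$ are points of $M$.

Normalize the multivalued primitive $p_a$ on $S^\circ\setminus\gamma$ by $p_a(Q_1)=0$, and require its jump on $\gamma$ to be a fixed primitive of $f$. Its branches then differ by constants that do not depend on $y$. The four groups of components of $G(y)a\in W$ are
\begin{equation}\label{Gexp}
\begin{gathered}
\Delta h\,f-\Delta p_{a,-}\,dw,\qquad\text{the coefficients of }-(\Delta p_a)\,d\lm\text{ in }k_i,\\
-\Delta\big([p_a]-c_j\lm_-\big)\big|_{\alpha_j},\qquad\frac1{2\pi\ii}\,\Delta\oint_{\alpha_j}\lm_-\,\Omega_{a,-}.
\end{gathered}
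\end{equation}
The increments in the first line are taken at fixed $s$ and at fixed $k_i$ respectively. These expressions make sense even when $\beta(y)\ne0$.

\begin{lemma}\label{reg}
The maps $\beta$ and $h$ are admissible. So are $Ga$, for fixed $a\in\delta^\perp$, and the values of $\lm_y$ away from $\gamma$. The map $(y,a)\mapsto G(y)a$ is holomorphic in the $C^\infty$ topologies. For a variation $\pal\iota=\rho$ with $\pal b=\pal\varpi=0$,
\begin{equation}\label{symb}
\pal h\equiv(\lm_-'\Pi_++\lm_+'\Pi_-)\rho,\qquad\pal p_{a,-}\equiv(p_{a,-}'\Pi_++p_{a,+}'\Pi_-)\rho .
\end{equation}
\end{lemma}

\begin{proof}
Normalized abelian differentials depend holomorphically on $b$, and in each annulus the Cauchy kernel differs from the planar one by a holomorphic term. On each circle write $f=d\chi+c\,d\iota/\iota$ with $\chi$ periodic and $c$ constant. In the annulus, $p_a$ is the sum of three terms: the planar Cauchy integral of $\chi$, the term $c\log z$ on the left of $\gamma$, and a function holomorphic across $\gamma$. The same holds for $\lm$, with $\chi=w$ and $c=0$.

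So all our maps are built from products, integrals over $\Gamma$, compositions with holomorphic functions, and the Plemelj boundary value
\begin{equation}\label{plem}
(\iota,\chi)\mapsto\frac1{2\pi\ii}\oint\frac{\chi(\tilde s)-\chi(s)}{\iota(\tilde s)-\iota(s)}\,d\iota(\tilde s).
\end{equation}
By \cite{LP}, the Cauchy singular integral is a holomorphic $C^{1,1/2}$-valued function of the embedding $\iota\in C^{1,1/2}$ and the density $\chi\in C^{1,1/2}$. Hence our maps are holomorphic in H\"older norms. Conjugation by $R_\theta$ only shifts the fixed smooth functions in the formulae, namely $w$, $f$, its primitive and the reference values at $y_0$. This gives admissibility. In the $C^\infty$ topology \eqref{plem} is holomorphic in both arguments, since its integrand is a quotient of smooth divided differences. This gives joint holomorphy in $(y,a)$.

Differentiating the jump condition shows that $\pal p_a|_z$ has jump $-\rho\,[p_a']$. In the annulus it is the planar Cauchy integral of this jump, plus integrals of $\rho$ against smooth kernels. The Cauchy kernel of a smooth curve differs from that of the unit circle by a smooth kernel. Therefore $(\pal p_a|_z)_-\equiv\Pi_-(\rho\,[p_a'])$. Adding $\rho\,p_{a,-}'$ gives the second formula in \eqref{symb}. The first is obtained in the same way.
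\end{proof}

The derivatives of a Cauchy integral with smooth density, with respect to $z$ or to a parameter, are again such integrals. So along a smooth path of parameters, $\lm$ and $\Omega_a$ are jointly smooth up to $\gamma$. Adapted identifications along the path are obtained by patching vector fields with a partition of unity. This justifies the differentiations below.

\begin{lemma}\label{mfd}
The sets $\beta^{-1}(0)$ make $M$ a complex Fr\'echet manifold. On $M$ the operators $G$ and $C_\pal=\pal G$ act on $V$, and
\begin{equation}\label{Psi}
\Omega_{C_\pal a}=\pal\lm\;dp_a-\pal p_a\;d\lm\pmod{\C\,d\lm}.
\end{equation}
\end{lemma}

\begin{proof}
For a variation $\rho$ of $\iota$ alone, $\pal\lm|_z$ is the function $Y$ of \eqref{berg} with $\chi=-\rho\,[\lm']$. So the components of $d\beta(\rho)$ are the integrals $\int\chi\,\omega$, where $\omega$ runs over a basis of the differentials with at most simple poles at $Q_1,Q_2,Q_3$. Since $[\lm']\neq0$, statement (A) shows that $d\beta$ is bijective on some $(g+2)$-dimensional space of smooth $\rho$. The Banach implicit function theorem presents $\beta^{-1}(0)$ as the graph of a holomorphic map from $\ker d\beta$ to this space. Restricting to smooth vectors gives a submanifold of $\cE$.

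An automorphism of a point of $M$ fixes $\gamma$ pointwise and is trivial. Hence an isomorphism between two configurations close to $y_0$ is close to the identity. It then preserves the $Q_r$, which are locally determined by the values of $\lm$, and it is the identity by the universality of $S_b$. So $\beta^{-1}(0)\to M$ is injective near $y_0$. By universality again, a change of the auxiliary choices changes $b$ and $\varpi$ holomorphically and composes $\iota$ with a holomorphic family of biholomorphisms. Thus the charts are compatible.

Let $\Psi$ be the right-hand side of \eqref{Psi}. Changing the identification of nearby surfaces adds $(v\lm,vp_a)$ to $(\pal\lm,\pal p_a)$, where $v$ is a vector field on $S$. This does not change $\Psi$. Differentiating at a fixed holomorphic local coordinate, we see that $\Psi$ is holomorphic off the curves and poles.

In an adapted identification, $\pal\lm$ and $\pal p_a$ have no jumps on $\gamma$, so $[\Psi]=\pal h\,f-\pal p_a\,dw$. Near the $\infty_i$ and $\alpha_j$ we have $\Psi=-\pal p_a\,d\lm$, where $\pal p_a$ is holomorphic at $\infty_i$ and has a constant jump on $\alpha_j$. So $\Psi$ satisfies \eqref{data} with data $\pal(Ga)$. By \eqref{stokes} these data lie in $\delta^\perp$, and hence so does $Ga$. Finally $G\delta=0$, because $\Delta p_\delta=\Delta\lm$.
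\end{proof}

Call a point of $M$ \emph{regular} if $d\lm_\pm$ vanish nowhere on $\gamma$. Our density statements rest on the following observation.
\begin{itemize}
\item[(T)] Let $\varphi:M\to C^\infty(\Gamma)$ be holomorphic near $y_0$. Suppose that for each zero $s$ of $\varphi(y_0)$ some tangent vector has $(\pal\varphi)(s)\ne0$. Then $\varphi(y)$ has no zeros for some $y$ arbitrarily close to $y_0$.
\end{itemize}
Indeed, by compactness there is a finite-dimensional complex submanifold $P\ni y_0$ such that $0$ is a regular value of $\varphi:P\times\Gamma\to\C$. The zero set has real dimension $\dim_{\mathbb R}P-1$, so its projection to $P$ has measure zero.

\begin{lemma}\label{dense}
The regular points form a dense open subset of $M$.
\end{lemma}

\begin{proof}
Openness is clear. Given $s\in\Gamma$, take $\rho$ supported in an arc away from $s$, and put $\chi=-\rho\,[\lm']$. By \eqref{berg}, the variations of $d\lm_+$ and $d\lm_-$ at $s$ both equal $\frac1{2\pi\ii}\int B(\iota(s),\cdot)\chi$. The differential $B(\iota(s),\cdot)$ has a double pole, so it is independent of those that occur in $d\beta$. By (A) we can make this variation nonzero while $d\beta(\rho)=0$. Now apply (T) to $d\lm_+/ds$ and then to $d\lm_-/ds$.
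\end{proof}

At a regular point $d\lm$ has finitely many zeros $z_\nu$. Consider the algebra $\mathcal A$ and its free module $\mathcal N$ of rank one,
\[
\mathcal A=C^\infty(\Gamma)\oplus\bigoplus_\nu\mathcal O_{z_\nu}/(\lm'),\qquad
\mathcal N=C^\infty(\Gamma)\oplus\bigoplus_\nu(\lm')^{-1}\mathcal O_{z_\nu}/\mathcal O_{z_\nu}.
\]
Put $X_a=\Omega_a/d\lm$, and define $\sigma:T_yM\to\mathcal A$ and $\kappa:V\to\mathcal N$ by
\[
\sigma(\pal)=\big(\pal h,\ \pal\lm\bmod\lm'\big),\qquad\kappa(a)=\big([X_a],\ \text{principal parts of }X_a\text{ at the }z_\nu\big).
\]
Near $z_\nu$ the derivative $\pal\lm$ is taken at a fixed holomorphic coordinate.

\begin{lemma}\label{kappa}
At a regular point $\kappa$ is bijective, and
\begin{gather}
\kappa(C_\pal a)=\sigma(\pal)\,\kappa(a),\label{mult}\\
\eta(a,\tilde a)=\frac1{2\pi\ii}\int_\Gamma[X_a][X_{\tilde a}]\frac{d\lm_+\,d\lm_-}{dw}+\sum_\nu\res_{z_\nu}X_aX_{\tilde a}\,d\lm .\label{etares}
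\end{gather}
\end{lemma}

\begin{proof}
The function $X_a$ is regular at the $\infty_i$, has constant jumps on the $\alpha_j$, and its poles are bounded by the zeros of $d\lm$. Conversely, every such function multiplied by $d\lm$ is one of the $\Omega_a$. The constants correspond to $\C\delta$. So the bijectivity of $\kappa$ is statement (J).

By \eqref{Psi}, $X_{C_\pal a}=\pal\lm\,X_a-\pal p_a$. This gives \eqref{mult}.

Apply \eqref{stokes} to $X_aX_{\tilde a}\,d\lm$. Its residue at $\infty_i$ is $-\sum_lr_{i,l}\tilde r_{i,n_i-l}/n_i$, and $\alpha_j$ contributes $c_j\tilde A_j+A_j\tilde c_j$ to the left-hand side. Hence
\[
\eta(a,\tilde a)=\frac1{2\pi\ii}\int_\Gamma\Big(\frac{[X_a\,d\lm]\,[X_{\tilde a}\,d\lm]}{dw}-[X_aX_{\tilde a}\,d\lm]\Big)+\sum_\nu\res_{z_\nu}X_aX_{\tilde a}\,d\lm .
\]
Substituting $dw=d\lm_+-d\lm_-$ turns the integrand into that of \eqref{etares}.
\end{proof}

At regular points the operators $C_\pal$ commute by \eqref{mult}. They are symmetric by \eqref{etares}, in which the residues depend only on the principal parts of $X_a$ and $X_{\tilde a}$. Both properties extend to $M$ by Lemma \ref{dense} and continuity. Proposition \ref{prop1} is proved.

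\medskip
The next lemma is the main step in the proof of Theorem \ref{main}.

\begin{lemma}\label{flat}
If $y_0\in M_\phi$, then $t=G\phi$ is a local biholomorphism from $M$ to $V$ at $y_0$. If $y_0\notin M_\phi$, then $\pal\mapsto C_\pal\phi$ is not surjective.
\end{lemma}

\begin{proof}
Let $y_0\in M_\phi$.

\textbf{Step 1.} We show that $C_\pal\phi=0$ implies $\pal=0$. After a constant is added to $\pal p$, the assumption reads $\pal\lm\,dp=\pal p\,d\lm$. By \eqref{Mphi}, $d\lm$ and $dp$ have no common zero, either off $\gamma$ or on one of its sides. So there is a vector field $v$ on $S\setminus\gamma$, smooth up to $\gamma$, with
\[
v\lm=\pal\lm,\qquad vp=\pal p .
\]
It vanishes near the $\infty_i$ and $\alpha_j$, where $\pal\lm=0$. On $\gamma$ the right-hand sides have no jumps, so $v_+\cdot(\lm_+',p_+')=v_-\cdot(\lm_-',p_-')$. The two vectors are linearly independent by \eqref{Mphi}. Hence $v_\pm=0$.

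The adapted identification is a lift of $\pal$ to the family of surfaces. Subtract $v$ from it. The new lift annihilates $\lm$, $p$ and the $k_i$. Near each point off $\gamma$, one of $\lm$, $p$, $1/k_i$ is a local coordinate, so this lift is holomorphic off $\gamma$. It is continuous across $\gamma$, hence holomorphic everywhere. It is tangent to the sections $\infty_i$ and $Q_r$.

Thus the Kodaira--Spencer class of $\pal b$ vanishes, and $\pal b=0$. The lift is then a holomorphic vector field on $S$ vanishing at $Q_1,Q_2,Q_3$, so it is zero. Its value on $\gamma$ is $\pal\iota$, so $\pal\iota=0$. Also $\pal\lm|_z=0$, so $\pal\varpi=0$.

\textbf{Step 2.} Represent $\phi$ by an element of $\delta^\perp$ and choose $\delta^*\in W$ with $\eta(\delta^*,\delta)=1$. Consider the admissible map
\[
\Phi:\cE\oplus\C^2\to\C^{g+2}\oplus W,\qquad\Phi(y,\epsilon_1,\epsilon_2)=\big(\beta(y),\ G(y)\phi+\epsilon_1\delta+\epsilon_2\delta^*\big).
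\]
We identify $1$-forms on $\Gamma$ with functions by dividing by $dw$. The source and the target then both have $K=3g+2+n+\sum n_i$. By \eqref{Gexp} and \eqref{symb}, the block of $d\Phi$ between the function spaces is
\[
\rho\ \mapsto\ \frac{[p']}{[\lm']}\,\pal h-\pal p_-\ \equiv\ \frac{p_+'\lm_-'-p_-'\lm_+'}{[\lm']}\;\rho .
\]
Indeed, the coefficients of $\Pi_+$ and $\Pi_-$ coincide. The multiplier is nowhere zero by \eqref{Mphi}.

Let $(\pal,\epsilon_1,\epsilon_2)$ be a smooth vector in the kernel of $d\Phi$. Then $\pal$ is tangent to $M$, so $\pal G\phi\in\delta^\perp$ and $\epsilon_2=0$. Step 1 gives $\pal=0$, and then $\epsilon_1=0$. By Lemma \ref{ift}(b), $\Phi$ is a local biholomorphism. The preimage of $0\oplus\delta^\perp$ is given by $\beta=\epsilon_2=0$. Passing to the quotient by $\C\delta$ proves the first claim.

\textbf{Step 3.} Let $y_0\notin M_\phi$ and write $\Psi=\Omega_{C_\pal\phi}$. If $dp$ and $d\lm$ have a common zero $z_0\notin\gamma$, then every $\Psi$ vanishes at $z_0$. If the second condition in \eqref{Mphi} fails at $z_0\in\gamma$, then
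\[
\Psi_+\,d\lm_--\Psi_-\,d\lm_+=\pal h\,(dp_+\,d\lm_--dp_-\,d\lm_+)
\]
vanishes at $z_0$ for every $\pal$. By (A) there is a differential \eqref{berg}, with $\chi$ supported away from $z_0$, such that $dY(z_0)\ne0$. It is one of the $\Omega_a$. In neither case can it equal $\Psi$ modulo $\C\,d\lm$.
\end{proof}

\begin{lemma}\label{can}
The set $M_{ss}$ is open and dense, and $(h,u_1,\dots,u_N)$ is a local biholomorphism on it.
\end{lemma}

\begin{proof}
A regular point lies in $M_a$ exactly when $\kappa(a)$ generates $\mathcal N$. Such an $a$ exists because $\kappa$ is surjective. Then Lemma \ref{flat} and \eqref{mult} show that $\sigma$ is bijective at every regular point.

At a regular point choose $\pal$ such that $\sigma(\pal)=z-z_\nu$ at each multiple zero $z_\nu$. Along a holomorphic curve with parameter $\epsilon$ tangent to $\pal$ we have $\pal_\epsilon\lm'(z_\nu)=1$. So near $z_\nu$ the equation $\lm'=0$ defines $\epsilon$ as a nonconstant holomorphic function of $z$, and its roots are simple for small $\epsilon\neq0$. With Lemma \ref{dense}, this proves density. Openness is clear.

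On $M_{ss}$ we have $\sigma(\pal)=(\pal h,\pal u_1,\dots,\pal u_N)$. So the admissible map $(\beta,h,u_1,\dots,u_N)$ on $\cE$ has a differential that is bijective on smooth vectors. Since $\lm_\pm'\ne0$, formula \eqref{symb} allows us to apply Lemma \ref{ift}(a).
\end{proof}

\begin{lemma}\label{dense2}
For $\phi\ne0$ the set $M_\phi$ is open and dense.
\end{lemma}

\begin{proof}
Openness follows from Lemma \ref{flat}. For density we work on $M_{ss}$, where $\pal h$ and the $\pal u_\nu$ can be prescribed freely. Put $X=X_\phi$ and $Y=X_{C_\pal\phi}=-\pal p|_\lm$. On an arc where $\pal h$ vanishes, $Y$ has no jump and $\lm_\pm$ are stationary. On such an arc
\begin{equation}\label{varX}
\pal[X]=-\Big[\frac{dY}{d\lm}\Big]=\frac{dY\,dw}{d\lm_+\,d\lm_-}.
\end{equation}

Suppose first that $[X]$ vanishes identically. Then $X$ has a pole, because $\kappa(\phi)\neq0$. Take $\pal h=0$ and all $\pal u_\nu=1$. By \eqref{mult}, $dY$ is a nonzero meromorphic differential on $S$, so $\pal[X]$ does not vanish identically. After a small displacement we may therefore assume that $[X]\neq0$ on some arc.

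Now take all $\pal u_\nu=0$ and $\pal h$ supported in that arc. Then $dY$ is given by \eqref{berg} with $\chi=[X]\,\pal h$. By (A), we can make $dY$ nonzero at any given point outside the arc. By \eqref{varX} and (T), $[X]$ has no zeros at some points arbitrarily near the given one. Similarly, in the coordinate $\zeta=\sqrt{\lm-u_\nu}$, the value of $dp/d\zeta$ at $z_\nu$ has derivative $-dY/d\zeta$. This holomorphic function on $M_{ss}$ is therefore nonzero on a dense open subset of a neighbourhood of the given point. Both conditions \eqref{Mphi} can thus be met.
\end{proof}

Part (i) of Theorem \ref{main} is proved, and we pass to part (ii). On $M_\phi$ define $\pal_1\cdot\pal_2$ and $e$ by
\[
C_{\pal_1\cdot\pal_2}\phi=C_{\pal_1}C_{\pal_2}\phi,\qquad C_e\phi=\phi .
\]
Every vector of $V$ has the form $C_\pal\phi$, and the operators commute. Hence $C_{\pal_1\cdot\pal_2}=C_{\pal_1}C_{\pal_2}$ and $C_e=1$. So the product is commutative and associative, with unit $e$. The metric \eqref{frob} is invariant because the $C_\pal$ are symmetric.

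Since $dt(\pal)=C_\pal\phi$, in the chart $t$ the metric is $\eta$ and the unit is the constant vector $\phi$. For constant vector fields $\pal_1,\pal_2,\pal_3$ with values $a_1,a_2,a_3\in V$ we have
\[
\langle\pal_1\cdot\pal_2,\pal_3\rangle=\eta(C_{\pal_1}a_2,a_3)=\pal_1\,\eta(Ga_2,a_3).
\]
So the bilinear form $\eta(G\,\cdot,\cdot)$, which vanishes at $t=0$, has a totally symmetric derivative. On every finite-dimensional subspace it is therefore, near $0$, the Hessian of a function vanishing at $0$ together with its differential. By Taylor's formula this function is \eqref{pot}. Thus $\langle\pal_1\cdot\pal_2,\pal_3\rangle=\pal_1\pal_2\pal_3F$.

By \eqref{mult}, $\sigma$ is an isomorphism of algebras on $M_{ss}\cap M_\phi$. The generator of the shift of $\lm$ has $\sigma=1$. So it equals $e$ there, and on all of $M_\phi$ by density. This proves part (ii). Formula \eqref{diag} follows from \eqref{mult} and \eqref{etares}. It remains to construct the Euler vector field.

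\begin{lemma}\label{euler}
There are operators $U(y):V\to V$ such that
\begin{equation}\label{dU}
\pal U=C_\pal+C_\pal D-DC_\pal .
\end{equation}
On $M_{ss}$ they satisfy $\kappa(Ua)=(h-w\,dh/dw,u_1,\dots,u_N)\,\kappa(a)$.
\end{lemma}

\begin{proof}
The differential $\Omega_{Da}$ has no residues and no $\alpha$-periods, and its jump on $\gamma$ is exact. So $\Omega_{Da}=dZ$, where $Z$ is single-valued on $S^\circ\setminus\gamma$ and $[Z]=wf/dw$ on $\gamma$. Consider $\lm\,\Omega_a-Z\,d\lm$. At $\infty_i$ we have $Z=n_i^{-1}\sum_{l\ge1}r_{i,l}k_i^l+O(1)$, so this differential is $O(k_i^{n_i-1})\,dk_i$. On $\alpha_j$ we have $[Z]=c_j\lm+\mathrm{const}$, so its jump is a constant multiple of $d\lm$. It therefore has data, which we call $Ua$.

We have $X_{Ua}=\lm X_a-Z$. Using $f=[X_a\,d\lm]$ we get
\[
[X_{Ua}]=\Big[\Big(\lm-w\frac{d\lm}{dw}\Big)X_a\Big]=\Big(h-w\frac{dh}{dw}\Big)[X_a].
\]
The principal part of $X_a$ at $z_\nu$ is multiplied by $u_\nu$. This proves the second claim.

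In an adapted identification, taking data commutes with $\pal$. The Leibniz rule gives
\[
\pal(\lm\,\Omega_a-Z\,d\lm)=(\pal\lm\,dp_a-\pal p_a\,d\lm)+(\pal\lm\,dZ-\pal Z\,d\lm)+d(\lm\,\pal p_a-Z\,\pal\lm).
\]
The first two terms have data $C_\pal a$ and $C_\pal Da$. Denote the first term by $\Psi$. The jump of the third term on $\gamma$ is
\[
d\big(w\,\pal p_a-\pal h\,wf/dw\big)=-d\big(w\,[\Psi]/dw\big).
\]
Near the $\infty_i$ and $\alpha_j$, where $\pal\lm=0$, the third term equals $-d(\lm\Psi/d\lm)$. The operation $\Psi\mapsto d(\lm\Psi/d\lm)$ multiplies $k_i^{l-1}dk_i$ by $l/n_i$, preserves the jumps $c_j\,d\lm$ and has zero $\alpha$-periods. By \eqref{D}, the third term has data $-DC_\pal a$.
\end{proof}

Let $D\phi=q\phi$, and define $E$ by $C_E\phi=U\phi$. By \eqref{dU}, $d(U\phi)=(1+q-D)\,dt$. So $E$ has the stated form in flat charts, and \eqref{Deta} gives $\mathcal L_E\langle\,,\rangle=(1+2q)\langle\,,\rangle$.

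In the canonical chart $E$ is given by \eqref{Ecan}, by Lemma \ref{euler} and \eqref{mult}. It is the linear vector field of the identity operator minus the derivation $w\,d/dw$ of the pointwise product. Hence $\mathcal L_E(\cdot)=(\cdot)$ on $M_{ss}\cap M_\phi$, and on $M_\phi$ by density. Theorem \ref{main} and Proposition \ref{prop2} are proved. \qed

\begin{remark}
Any $S$, $\iota$, poles and principal parts occur in $M$ for a suitable $w$. Take $w=e^{\ii ks}+w_k$. By (A), $w_k$ can be chosen in a fixed $g$-dimensional space so that the solution of (J) has no jumps on the $\alpha_j$. It stays bounded as $k\to\infty$, so $dw\ne0$ for large $k$. By \eqref{berg} and (A), a small perturbation of $w$ within the same linear conditions makes $\lm$ nonconstant on every component.
\end{remark}

\begin{exam}\label{ex1}
For a pair \eqref{toda} with $w'\ne0$ on the unit circle, put $\lm=\bar L$ inside and $\lm=-L$ outside. Take $dp=dz/z$. Then $q=0$ and $M_\phi=M$. A variation of the pair gives a tangent vector to $M$ if the contour is moved so that $w\circ\iota$ stays fixed.

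In this example $L$, $\bar L$ and $w$ are differentiated at constant $z$. Then $\Omega_{C_\pal\phi}=\pal\lm|_z\,dz/z$, and \eqref{frob} becomes
\[
\langle\pal_1,\pal_2\rangle=\frac1{2\pi\ii}\oint\frac{\pal_1w\,\pal_2w}{z^2w'}\,dz+\pal_1u\,\pal_2v+\pal_1v\,\pal_2u .
\]
Put $\psi=\bar L-L$ and $\mu_k=\pal_kw/w'$, so that $(\pal_k\lm|_z)_\pm=\pal_kh+\mu_k\lm_\pm'$. Combining \eqref{mult} and \eqref{etares} with \eqref{stokes}, applied to $\prod_k(\pal_k\lm|_z)\,dz/(z^2\lm')$, we find
\begin{align*}
\langle\pal_1\cdot\pal_2,\pal_3\rangle={}&\frac1{4\pi\ii}\oint\big(\mu_2\mu_3\,\pal_1\psi+\mu_1\mu_3\,\pal_2\psi+\mu_1\mu_2\,\pal_3\psi-\mu_1\mu_2\mu_3\,\psi'\big)\frac{dw}{z^2}\\
&-\res_{z=0}\frac{\pal_1\bar L\,\pal_2\bar L\,\pal_3\bar L}{z^2\bar L'}\,dz .
\end{align*}
These are the metric and the third derivatives of the potential of \cite{CDM}. The unit and the Euler field also agree with those of \cite{CDM}. So that structure extends to smooth symbols and to arbitrary immersed curves $w$.

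The setting of \cite{MWZ2} is $g=0$ and $dp=dz$, with a pole of order $n_0$ at infinity and $m$ discs containing one pole each. There $q=1/n_0$, and \eqref{frob} gives the metric of that paper.
\end{exam}

\begin{exam}
Let $S=\C/(\mathbb Z+\tau\mathbb Z)$, with no poles and with one contour parallel to $\alpha=[0,1]$. The contour does not separate $S$, so $\lm$ is not a pair of symbols. A function with jump $w$ exists exactly when $\int_\gamma w\,dz=0$. For $dp=dz$ we again have $q=0$ and $M_\phi=M$. The flat coordinates are $\tau$, the period $v=\oint_\alpha\lm\,dz$, and the parametrization $z(s)$ of the contour, taken modulo constants and subject to this linear condition. The metric is
\[
2\pi\ii\,\langle\pal_1,\pal_2\rangle=\int_\Gamma\pal_1z\,\pal_2z\,dw+\pal_1\tau\,\pal_2v+\pal_1v\,\pal_2\tau .
\]
\end{exam}

\section{Relation with the universal Whitham hierarchy}\label{sec3}

Write $\Omega_I=dp_I$, and put $G_a=Ga$. The principal part of $\Omega_{i,l}$ is constant in the coordinate $k_i$, so $\Delta\Omega_{i,l}$ has no poles. Hence the definition \eqref{G} and the proofs of Lemmas \ref{reg} and \ref{mfd} apply to $\Omega_{i,l}$ without change. For every label $I$ we obtain a local holomorphic map $G_I:M\to V$ with
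\begin{equation}\label{GI}
\Omega_{\pal G_I}=\pal\lm\;dp_I-\pal p_I\;d\lm=-\pal p_I|_\lm\;d\lm\pmod{\C\,d\lm}.
\end{equation}
The generator $e$ of the shift of $\lm$ is defined on all of $M$. Put $\Theta_I=e\,G_I$, which does not depend on the base point. For $I=a$ this is the constant $a$. In particular $\Theta_{i,l}$ is constant for $l\le n_i$.

\begin{lemma}
We have $\pal G_I=C_\pal\Theta_I$, and the recursion \eqref{rec} holds.
\end{lemma}

\begin{proof}
By density it suffices to work on $M_{ss}$. Define $\kappa(\Omega_I)$ as before, by the jump of $\Omega_I/d\lm$ and its principal parts at the $z_\nu$. Formula \eqref{GI} gives $\kappa(\pal G_I)=\sigma(\pal)\kappa(\Omega_I)$. For $\pal=e$ this says $\kappa(\Theta_I)=\kappa(\Omega_I)$. The first claim now follows from \eqref{mult}.

The shift does not change $S$, $\iota$ or $d\lm$. At a fixed point of $S$,
\[
e\,(k_i^{l-1}dk_i)=\Big(\frac l{n_i}-1\Big)k_i^{l-n_i-1}dk_i ,
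\]
and this is holomorphic at $\infty_i$ when $l\le n_i$. So the shift preserves all $\Omega_a$ and the map $\kappa$, while $e\,\Omega_{i,l}=(l/n_i-1)\,\Omega_{i,l-n_i}$ for $l>n_i$. Therefore $e\,\Theta_{i,l}=(l/n_i-1)\,\Theta_{i,l-n_i}$.

Let $\pal$ be constant in the canonical chart. It commutes with $e$, and $C_\pal$ is invariant under the shift by \eqref{mult}. Applying $e$ to $\pal G_{i,l}=C_\pal\Theta_{i,l}$ gives \eqref{rec}.
\end{proof}

We can now finish the proof of Theorem \ref{main2}. Identify tangent vectors with elements of $V$ by a flat chart. The flows read
\[
\pal_{T_I}t=\Theta_I\cdot t_x=\pal_xG_I .
\]
In particular $\pal_{T_\phi}=\pal_x$. The expression
\[
\pal_{T_I}G_J=\Theta_I\cdot\Theta_J\cdot t_x
\]
is symmetric in $I$ and $J$. Its $x$-derivative is $\pal_{T_I}\pal_{T_J}t$, so the flows commute. By \eqref{GI}, the same symmetry says that $\pal_{T_I}p_J|_\lm-\pal_{T_J}p_I|_\lm$ is constant on $S$. Taking the differential gives \eqref{whit}. \qed

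\begin{remark}
In contrast with Hurwitz spaces, no algebraic condition is imposed on the local parameters. Let $S$, points $\infty_1,\dots,\infty_n$ with $n\ge1$, and convergent local parameters $1/k_i$ be arbitrary. Let $\gamma$ consist of small circles around the $\infty_i$. Put $\lm=k_i^{n_i}$ inside them. Outside, let $\lm$ be a small multiple of a nonconstant holomorphic function on $S\setminus\{\infty_i\}$. The jump is then an immersion, so these data come from a point of one of the manifolds $M$.
\end{remark}

\section{Concluding remarks}

We have shown that Dubrovin's construction on Hurwitz spaces persists, in every genus, when the superpotential jumps across a system of contours. The only assumption on the jump is $dw\ne0$, without which the form \eqref{eta} is not defined.

Some questions remain open. The Hessian of the potential is given explicitly by the periods \eqref{Gexp}, but we have not reduced the integral \eqref{pot} to a closed expression like the trilogarithmic one of \cite{CDM}. Our contours are disjoint and avoid the poles, so the manifold of \cite{R}, whose contour passes through the pole, is not covered. Finally, it would be interesting to extend the computation of Stokes data in \cite{CH} to higher genus, and to decide whether the hierarchies \eqref{PH} admit dispersive deformations.

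\end{document}
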